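\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\exEnd}{\hfill$\diamondsuit$}

\title{D'Angelo's degree conjecture in polynomial codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

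\begin{document}

\begin{abstract}
D'Angelo conjectured that for $n\geq3$ a rational proper map from the unit ball of $\C^n$ to the unit ball of $\C^N$ has degree at most $(N-1)/(n-1)$. For arbitrary rational maps this was known for $N$ up to about $4n$. We prove it for $N\leq n(n+1)/2$ and, when $n$ is large, for $N\leq n^{\sqrt n/8}$. With no restriction on $N$, we replace the known quadratic bound by $N^{n/(n-1)}$. Our main tool is an estimate on orders of vanishing for multiples of a bilinear form that have small rank. We also apply it to sparse polynomials that vanish on a hyperplane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $\B^n$ be the unit ball of $\C^n$, with $n\geq2$. Forstneri\v{c} \cite{For89} showed that a proper holomorphic map $F:\B^n\to\B^N$ that is smooth up to the boundary is rational, and that its degree $d$ is bounded in terms of $n$ and $N$. Finding the best bound is a central problem in the study of these maps. D'Angelo conjectured (see \cite{DKR03}) that $d\leq 2N-3$ when $n=2$, and that
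\begin{equation}\label{eq:conj}
d\leq\frac{N-1}{n-1}\qquad\text{when }n\geq3.
\end{equation}

For monomial maps this was proved by D'Angelo, Kos, and Riehl \cite{DKR03} when $n=2$, by D'Angelo, Lebl, and Peters \cite{DLP07} when $n$ is large compared with $d$, and by Lebl and Peters \cite{LP11,LP12} in general. Much less is known for rational maps. The inequality \eqref{eq:conj} holds for maps of geometric rank one \cite{HJX06}, and it follows in small codimension from the classification theorems of \cite{Far86}, \cite{HJ01}, and \cite{HJX06}. The longest range that we know of is $N\leq4n-6$ with $n\geq7$, due to Ji and Yin \cite{JY19}. For $N=n(n+1)/2$ and maximal geometric rank, Al Helal \cite{AH24} obtained $d\leq n+1$, which is about twice the conjectured value. Hu, Shi, and Yuan \cite{HSY26} recently settled the case $(n,N)=(2,4)$. The best general estimate has been
$$d\leq\frac{N(N-1)}{2(2n-3)},$$
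which D'Angelo and Lebl \cite{DL09} deduced from the case $n=2$ of Meylan \cite{Mey06}.

Our choice of problem was suggested by work of Friedenberg and Mincheva \cite{FM26} on integral closure for idempotent semirings. They reduce a cancellation problem to the study of multiples of a fixed polynomial that have few terms. They then bound the degrees of the minimal such multiples of $1+x+y$ \cite[Lemma A.9]{FM26} by the theorem of Brownawell--Masser \cite{BM86} and Voloch \cite{Vol85}, which rests on the fact that a small linear system cannot vanish to high order. We study the analogous question for multiples of small rank. Indeed, if $F=p/q$, then $\|p\|^2-|q|^2$ is a multiple of $\|z\|^2-1$ of rank at most $N+1$. We control the quotient through its orders of vanishing along linear subspaces. The classical determinant trick, whose semiring version is the main tool of \cite{FM26}, then turns a bound on a dimension into a bound on a degree. No theorem of \cite{FM26} is needed in the proofs.

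Several of our ingredients have been used in this subject before. Generic initial ideals were applied to Hermitian forms and ball maps in \cite{GLV14} and \cite{GL16}. Gao and Ng \cite{GN21} combined hyperplane restriction with pairs of orthogonal subspaces to study the gap conjecture, and Lemma~\ref{lem:orth}(1) is their basic observation.

\subsection{Results}

The \emph{degree} of a rational map $p/q$ in lowest terms is the largest of the degrees of $q$ and of the components of $p$. Our first result proves \eqref{eq:conj} in a quadratic range, for every $n\geq3$.

\begin{theorem}[Theorem~\ref{thm:quadratic}]\label{intro:quadratic}
Let $n\geq3$ and $N\leq n(n+1)/2$. Then every rational proper map $\B^n\to\B^N$ has degree at most $(N-1)/(n-1)$.
\end{theorem}

For large $n$ a different argument reaches beyond every power of $n$, and it gives information about the extremal maps.

\begin{theorem}[Corollaries~\ref{coro:large} and \ref{coro:equality}]\label{intro:large}
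Let $n\geq2^{12}$ and $N\leq n^{\sqrt n/8}$. Then every rational proper map $F:\B^n\to\B^N$ has degree $d\leq(N-1)/(n-1)$. If equality holds, then $(1-\|F\|^2)/(1-\|z\|^2)$ is a sum of $d$ squared moduli of rational functions.
\end{theorem}

Both bounds are attained; see Example~\ref{ex:whitney}. We do not prove \eqref{eq:conj} outside of these ranges, and we make no claim that it persists for all $N$. We also obtain nothing new for $n=2$. For unrestricted $N$ we have the following bound, which is subquadratic for every $n\geq3$.

\begin{theorem}[Theorem~\ref{thm:general}]\label{intro:general}
Let $n\geq2$ and let $t$ be a positive integer with $N<\binom{n-1+t}{t}$. Then every rational proper map $\B^n\to\B^N$ has degree at most $tN/(n-1)$. In particular, its degree is at most $N^{n/(n-1)}$.
\end{theorem}

The geometry of the ball enters only through Proposition~\ref{prop:ballFull}, which says that the quotient above is nondegenerate on a line. All three theorems are proved for any quotient with this property. In Section~\ref{sec:apps} we use this to obtain, in the same ranges, a conjecture of Lebl and Peters \cite{LP11} on polynomials with coefficients of both signs.

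\section{Preliminaries}

Fix $n\geq2$. Let $S=\C[z_0,\ldots,z_n]$ and let $S_e$ be the space of forms of degree $e$. For $f\in S$ we write $\bar f$ for the polynomial with conjugated coefficients. A \emph{$k$-plane} is a linear subspace of $\C^{n+1}$ of dimension $k+1$, and a \emph{line} is a $1$-plane. A property holds for a \emph{general} plane, flag, or coordinate system if it holds on a nonempty Zariski open set.

\begin{defi}
A \emph{biform of degree $e$} is a polynomial $T(z,w)$ that is homogeneous of degree $e$ in each of $z,w\in\C^{n+1}$. We set $L(T):=\Span\{T(\cdot,w):w\in\C^{n+1}\}\subseteq S_e$. The \emph{rank} of $T$ is $\dim L(T)$, which is the rank of its matrix of coefficients. We call $T$ \emph{Hermitian} if $T(z,w)=\overline{T(\bar w,\bar z)}$.
\end{defi}

\textbf{Standing assumption:} All biforms on $\C^{n+1}$ are Hermitian.

We can therefore write
\begin{equation}\label{eq:diag}
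T(z,w)=\sum_i\pm f_i(z)\bar f_i(w),
\end{equation}
where the $f_i$ form a basis of $L(T)$. It follows that, for every plane $\Gamma$,
\begin{equation}\label{eq:rows}
\dim\Span\{T(\cdot,w):w\in\Gamma\}=\dim L(T)|_{\bar\Gamma}.
\end{equation}

We fix a biform $\sigma(z,w)=\sum_{i=0}^n\epsilon_iz_iw_i$ with $\epsilon_i=\pm1$. If $\Gamma$ is a $k$-plane, then its annihilator $\Gamma^\perp$ under $\sigma$ is an $(n-1-k)$-plane. The operations $\Gamma\mapsto\Gamma^\perp$ and $\Gamma\mapsto\bar\Gamma$ commute, and both take Zariski open sets to Zariski open sets.

\begin{notation}
Let $V\subseteq S_e$ be a subspace. We let $h_k(V)$ be the dimension of $V|_H$ for a general $k$-plane $H$. This is the largest value of $\dim V|_H$ over all $k$-planes. For $k\geq1$ and a general flag $\Lambda\subset H$ consisting of a $(k-1)$-plane and a $k$-plane, we let $v_{k,j}(V)$ be the dimension of the space of forms in $V|_H$ that vanish to order at least $j$ along $\Lambda$.
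\end{notation}

These numbers can be read off from a set of monomials. We use the reverse lexicographic order: of two monomials of the same degree, the larger one has the smaller exponent in the last variable in which they differ. The \emph{initial monomial} of a nonzero form is its largest monomial.

\begin{theorem}[Galligo; see Theorems 15.18, 15.20, and 15.23 of \cite{Eis95}]\label{thm:gin}
Let $V\subseteq S_e$ be a subspace. In general coordinates, the set $\gin V$ of initial monomials of nonzero elements of $V$ does not depend on the coordinates. This set is \emph{strongly stable}: if $\mu z_j\in\gin V$ and $i<j$, then $\mu z_i\in\gin V$.
\end{theorem}

A form vanishes on $H=\{z_{k+1}=\cdots=z_n=0\}$ exactly when its initial monomial does. A form on $H$ is divisible by $z_k^j$ exactly when its initial monomial is. So, in general coordinates, the initial monomials of $V|_H$ are the elements of $\gin V$ that involve only $z_0,\ldots,z_k$. There are $h_k(V)$ of these, and $v_{k,j}(V)$ of them are divisible by $z_k^j$.

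For a set $B$ of monomials of one degree in $z_0,\ldots,z_k$, let $\nabla B:=z_0B\cup\cdots\cup z_kB$.

\begin{theorem}[Macaulay; see Section 4.2 of \cite{BH93}]\label{thm:macaulay}
Let $B'$ consist of the $|B|$ largest monomials of the same degree in the lexicographic order with $z_0>\cdots>z_k$. Then $|\nabla B'|\leq|\nabla B|$.
\end{theorem}

We will use these two theorems through the following lemma.

\begin{lemma}\label{lem:decay}
Let $k,t\geq1$ and suppose that $h_k(V)<\binom{k+t}{t}$. Then, for all $j\geq0$,
$$v_{k,j}(V)\leq\left(\frac{t}{k+t}\right)^jh_k(V).$$
\end{lemma}

\begin{proof}
We claim that $(k+t)|B|\leq t|\nabla B|$ whenever $|\nabla B|<\binom{k+t}t$.

Suppose first that $B$ has degree $t-1$. Give the pair $(z^\alpha,z_iz^\alpha)$ the weight $\alpha_i+1$. The pairs starting at a given element of $B$ have total weight $k+t$, and those ending at a given element of $\nabla B$ have total weight at most $t$. This proves the claim in degree $t-1$.

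In general, we multiply by a power of $z_0$ so that $B$ has degree $e\geq t-1$. By Theorem~\ref{thm:macaulay} we may replace $B$ by $B'$. The multiples of $z_0^{e-t+1}$ come first in the lexicographic order. If $B'$ contained all of them, we would have $|\nabla B'|\geq\binom{k+t}t$. So every element of $B'$ is such a multiple, and division by $z_0^{e-t+1}$ returns us to the first case.

Now let $B_j$ be the set of monomials $\mu$ in $z_0,\ldots,z_k$ with $z_k^j\mu\in\gin V$. Then $|B_j|=v_{k,j}(V)\leq h_k(V)$, and strong stability gives $\nabla B_{j+1}\subseteq B_j$. The claim gives $|B_{j+1}|\leq\frac t{k+t}|B_j|$, and the lemma follows by induction.
\end{proof}

\section{Full biforms and elementary properties}

The rank of $\sigma R$ does not by itself bound the degree of $R$, since we may multiply $R$ by a power of $z_0w_0$. The following condition excludes this.

\begin{defi}
A biform $R$ of degree $d-1$ is \emph{full} if there is a line $\ell$ such that the restriction of $R$ to $\ell\times\bar\ell$ has rank $d$.
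\end{defi}

The binary forms of degree $d-1$ have dimension $d$. So, if $R$ is full, then
\begin{equation}\label{eq:complete}
h_1(L(R))=d\qquad\text{and}\qquad z_1^{d-1}\in\gin L(R).
\end{equation}

The proof of the next proposition is the standard realization argument of interpolation theory; see \cite{AM02}.

\begin{prop}\label{prop:ballFull}
Let $F:\B^n\to\B^N$ be a rational proper map of degree $d$. Let $f_0,f_1,\ldots,f_N\in S_d$ be the homogenizations of its denominator and its numerators, and let $\sigma=-z_0w_0+z_1w_1+\cdots+z_nw_n$. Then
$$-f_0(z)\bar f_0(w)+\sum_{i=1}^Nf_i(z)\bar f_i(w)=\sigma R$$
for a full biform $R$ of degree $d-1$. In particular, $\rk(\sigma R)\leq N+1$. Moreover, there is a line $\ell$ for which the matrix of $R|_{\ell\times\bar\ell}$ is positive definite.
\end{prop}

\begin{proof}
Since $F$ is proper, the left side vanishes at the points $(z,\bar z)$ with $\sigma(z,\bar z)=0$. These are Zariski dense in the irreducible hypersurface $\sigma=0$, so $R$ exists.

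The $f_i$ have no common factor, so their common zeros in projective space have codimension at least two. Choose a line $\ell$ that avoids these zeros and meets the ball. It has a basis $e_0,e_1$ such that $z(s)=e_0+se_1$ satisfies $\sigma(z(s),\overline{z(s')})=s\bar s'-1$. The restriction $G(s)$ of $F$ to $\ell$ is a rational map of degree $d$ that takes the unit disc into $\B^N$. On the disc we have
$$K(s,s'):=\frac{1-\langle G(s),G(s')\rangle}{1-s\bar s'}=\frac{R(z(s),\overline{z(s')})}{f_0(z(s))\overline{f_0(z(s'))}}.$$
The operator $M:(g_i)\mapsto\sum G_ig_i$ is a contraction from $N$ copies of the Hardy space to the Hardy space, and $K$ is the kernel of $I-MM^*$. So $K$ is positive semidefinite.

Let $\delta\leq d$ be the rank of $R|_{\ell\times\bar\ell}$, and write $K(s,s')=\langle\phi(s),\phi(s')\rangle$ with $\phi(s)\in\C^\delta$. The families of vectors $(1,s\phi(s))$ and $(G(s),\phi(s))$ have the same inner products, so a linear map takes the first family to the second. That is, there are constant matrices with
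$$\phi(s)=B+sA\phi(s)\qquad\text{and}\qquad G(s)=D+sC\phi(s).$$
By Cramer's rule, $\det(I-sA)$ and $\det(I-sA)\,G(s)$ are polynomials of degree at most $\delta$. Thus $d\leq\delta$.
\end{proof}

From now on we work only with biforms. The next lemma records what happens on a pair of orthogonal planes.

\begin{lemma}\label{lem:orth}
Let $T$ be a biform and let $V=L(\sigma T)$.
\begin{enumerate}
\item If $a,b\geq0$ and $a+b=n-1$, then $h_a(V)+h_b(V)\leq\rk(\sigma T)$.
\item If $\Gamma$ is a plane, $w\in\Gamma^\perp$, and $\lambda\in S_1$, then $(\lambda\,T(\cdot,w))|_\Gamma\in V|_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\sigma T$ as in \eqref{eq:diag} and let $\Gamma$ be a general $a$-plane. The vectors $(f_i(z))_i$ with $z\in\Gamma$ span a space of dimension $h_a(V)$. The vectors $(\pm\bar f_i(w))_i$ with $w\in\Gamma^\perp$ span a space of dimension $h_b(V)$. These two spaces annihilate each other.

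(2) The derivative $\partial(\sigma T)/\partial w_i=\epsilon_iz_iT+\sigma\,\partial T/\partial w_i$ lies in $V$ for each fixed $w$. If $w\in\Gamma^\perp$, its second term vanishes on $\Gamma$.
\end{proof}

\section{Orders of vanishing and a subquadratic bound}

In this section we prove our main technical estimate, which bounds $T$ in terms of the orders of vanishing that occur in $L(\sigma T)$.

\begin{prop}\label{prop:vanishing}
Let $T$ be a biform, let $V=L(\sigma T)$, let $1\leq b\leq n-1$, and let $k=n-b$. Let $\Gamma$ be a general $b$-plane and let $Y=\Span\{T(\cdot,w):w\in\Gamma\}$. Let $Y^j\subseteq Y$ consist of the forms that vanish to order at least $j$ along $\Gamma^\perp$. Then, for all $j\geq0$,
$$\dim Y^j/Y^{j+1}\leq\binom{j+b}{b}\bigl(v_{k,j+1}(V)-v_{k,j+2}(V)\bigr).$$
\end{prop}

\begin{proof}
Let $\Lambda=\Gamma^\perp$, which is a general $(k-1)$-plane. Choose a complement $E$ of $\Lambda$ in $\C^{n+1}$, so $\dim E=b+1$. For general $\xi\in E$, the flag $\Lambda\subset H_\xi:=\Lambda\oplus\C\xi$ is general. We write the points of $H_\xi$ as $x+s\xi$ with $x\in\Lambda$. For $w\in\Gamma$ we have
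$$(\sigma T)(x+s\xi,w)=s\,\sigma(\xi,w)\,T(x+s\xi,w).$$
Since $\xi\notin\Lambda$, the $w$ with $\sigma(\xi,w)\neq0$ are dense in $\Gamma$. Therefore
\begin{equation}\label{eq:sY}
s\cdot Y|_{H_\xi}\subseteq V|_{H_\xi}.
\end{equation}

For $g\in Y^j$, write $g(x+s\xi)=s^jg_j(x,\xi)+O(s^{j+1})$. The polynomial $g_j$ is homogeneous of degree $j$ in $\xi$, and it is zero exactly when $g\in Y^{j+1}$. Let $G_\xi:=\{g_j(\cdot,\xi):g\in Y^j\}$, a space of forms on $\Lambda$, and let $r$ be its dimension for general $\xi$. By \eqref{eq:sY}, each element of $G_\xi$ is the coefficient of $s^{j+1}$ in an element of $V|_{H_\xi}$ that is divisible by $s^{j+1}$. So $r\leq v_{k,j+1}(V)-v_{k,j+2}(V)$.

Choose a linear map $\pi$ from the forms on $\Lambda$ to $\C^r$ that is injective on one $G_\xi$ of dimension $r$. By semicontinuity of rank, $\pi$ is injective on $G_\xi$ for general $\xi$. Hence $g\mapsto\bigl(\xi\mapsto\pi(g_j(\cdot,\xi))\bigr)$ embeds $Y^j/Y^{j+1}$ in the space of $r$-tuples of forms of degree $j$ on $E$. This space has dimension $r\binom{j+b}b$.
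\end{proof}

\begin{coro}\label{coro:planes}
Let $T$, $V$, $b$, and $k$ be as in Proposition~\ref{prop:vanishing}. If $t\geq1$ and $h_k(V)<\binom{k+t}t$, then
$$h_b(L(T))\leq\frac tk\left(1+\frac tk\right)^{b-1}h_k(V).$$
\end{coro}

\begin{proof}
By \eqref{eq:rows} we have $h_b(L(T))=\dim Y$. Let $\theta=t/(k+t)$. We sum the inequalities of Proposition~\ref{prop:vanishing} by parts and apply Lemma~\ref{lem:decay} to get
$$\dim Y\leq\sum_{j\geq0}\binom{j+b-1}{b-1}v_{k,j+1}(V)\leq h_k(V)\sum_{j\geq0}\binom{j+b-1}{b-1}\theta^{j+1}=\frac{\theta\,h_k(V)}{(1-\theta)^b}.$$
Finally, $\theta/(1-\theta)=t/k$ and $1/(1-\theta)=1+t/k$.
\end{proof}

The case $b=1$ already gives Theorem~\ref{intro:general}.

\begin{theorem}\label{thm:general}
Let $R$ be a full biform of degree $d-1$ with $\rk(\sigma R)\leq N+1$. If $t\geq1$ and $N<\binom{n-1+t}t$, then $d\leq tN/(n-1)$. In particular, $d\leq N^{n/(n-1)}$.
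\end{theorem}

\begin{proof}
Let $V=L(\sigma R)$. Since $h_0(V)=1$, Lemma~\ref{lem:orth}(1) gives $1\leq h_{n-1}(V)\leq N$. The first statement now follows from \eqref{eq:complete} and Corollary~\ref{coro:planes} with $b=1$. For the second, take $t$ as small as possible. Then
$$N\geq\binom{n-2+t}{n-1}=\prod_{i=1}^{n-1}\frac{t-1+i}{i}\geq\left(\frac t{n-1}\right)^{n-1},$$
so $t/(n-1)\leq N^{1/(n-1)}$.
\end{proof}

\section{The sharp bound in the quadratic range}

To reach the exact constant we determine enough of $\gin L(\sigma R)$ to count its elements. We start with a dichotomy.

\begin{prop}\label{prop:dichotomy}
Let $R$ be a full biform of degree $d-1\geq1$, let $V=L(\sigma R)$, and let $1\leq b\leq n-1$. Then $\gin V$ contains $z_0^{d-2}z_{n-b}^2$ or $z_1^{d-1}z_b$.
\end{prop}

\begin{proof}
Suppose that it does not contain the first monomial. By strong stability, $v_{n-b,j}(V)=0$ for all $j\geq2$. So, in Proposition~\ref{prop:vanishing} with $T=R$, we have $Y^1=Y^2=\cdots=0$. This says that $R|_{\Gamma^\perp\times\Gamma}$ has rank $\dim Y=h_b(L(R))$ for a general $b$-plane $\Gamma$.

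We apply this to $\bar\Gamma$. Since $R$ is Hermitian, we find that $R|_{\Gamma\times\Gamma^\perp}$ also has rank $h_b(L(R))$. Hence the forms $R(\cdot,w)|_\Gamma$ with $w\in\Gamma^\perp$ span all of $L(R)|_\Gamma$. By Lemma~\ref{lem:orth}(2), the product of any element of $L(R)|_\Gamma$ with any linear form lies in $V|_\Gamma$.

Now take general coordinates and let $\Gamma=\{z_{b+1}=\cdots=z_n=0\}$. By \eqref{eq:complete}, some element of $L(R)|_\Gamma$ has initial monomial $z_1^{d-1}$. Its product with $z_b$ shows that $z_1^{d-1}z_b\in\gin V$.
\end{proof}

One boundary case needs a separate argument. The device of differentiating with respect to a moving hyperplane is familiar from the theory of generic initial ideals; see \cite{Gre98}.

\begin{lemma}\label{lem:veronese}
Let $R$ be a full biform of degree $d-1\geq1$ and let $V=L(\sigma R)$. If $h_1(V)=3$ and $v_{2,1}(V)-v_{2,2}(V)=2$, then $d=2$.
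\end{lemma}

\begin{proof}
Let $W$ be the restriction of $V$ to a general $2$-plane. For a linear form $\lambda$ on this plane, let $W_\lambda:=\{g:\lambda g\in W\}$. Near a general $\lambda$ these spaces have constant dimension, so they form a holomorphic vector bundle. Given $g\in W_\lambda$ and a linear form $\mu$, extend $g$ to a holomorphic family $g(s)\in W_{\lambda+s\mu}$. Differentiating $(\lambda+s\mu)g(s)$ at $s=0$ gives $\mu g+\lambda g'(0)\in W$.

Let $\ell$ be the line $\lambda=0$ and let $U=W_\lambda|_\ell$. Then $\dim U=2$, and we have shown that the products of $U$ with linear forms lie in the three-dimensional space $V|_\ell$. So a basis $g_1,g_2$ of $U$ satisfies a nontrivial relation $\mu_1g_1=\mu_2g_2$ with linear forms $\mu_1,\mu_2$. These are independent because $g_1$ and $g_2$ are. Thus $g_1=\mu_2\psi$ and $g_2=\mu_1\psi$ for a form $\psi$ of degree $d-2$, and $V|_\ell$ consists of the products of $\psi$ with quadratic forms.

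If $d>2$, then $\psi$ vanishes at some nonzero $z\in\ell$. Then $(\sigma R)(z,\cdot)=0$, and so $R(z,\cdot)=0$. This contradicts \eqref{eq:complete}, by which $L(R)|_\ell$ contains every binary form of degree $d-1$.
\end{proof}

\begin{theorem}\label{thm:quadratic}
Let $n\geq3$ and let $R$ be a full biform of degree $d-1$ with $\rk(\sigma R)\leq N+1$. If $N\leq\binom{n+1}2$, then $N\geq(n-1)d+1$.
\end{theorem}

\begin{proof}
If $d=1$, then $\sigma R$ has rank $n+1$ and we are done. So let $e:=d-2\geq0$. Write $V=L(\sigma R)$ and $h_c=h_c(V)$. Let $a$ be the largest integer with $0\leq a\leq n-1$ and $z_0^ez_a^2\in\gin V$, and let $b=n-1-a$. By strong stability,
\begin{equation}\label{eq:quadrics}
z_0^ez_iz_j\in\gin V\qquad\text{for }0\leq i,j\leq a.
\end{equation}
By Lemma~\ref{lem:orth}(1) we have $N+1\geq h_a+h_b$.

Suppose first that $b=0$. Then $\binom{n+1}2\leq h_{n-1}\leq N\leq\binom{n+1}2$, so \eqref{eq:quadrics} lists all of the monomials of $\gin V$ in $z_0,\ldots,z_{n-1}$. Since $n-1\geq2$, we get $h_1=3$, $v_{2,1}(V)=3$, and $v_{2,2}(V)=1$. Lemma~\ref{lem:veronese} gives $d=2$, and $N=\binom{n+1}2\geq2n-1$.

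Now suppose that $b\geq1$. Since $n-b=a+1$, Proposition~\ref{prop:dichotomy} and strong stability give
\begin{equation}\label{eq:strings}
z_0^iz_1^{d-1-i}z_j\in\gin V\qquad\text{for }0\leq i\leq d-1\text{ and }1\leq j\leq b.
\end{equation}
Counting these monomials and $z_0^d$, we get $h_c\geq cd+1$ for $0\leq c\leq b$. If $a\leq b$, then $N+1\geq(a+b)d+2$, as desired.

It remains to consider $a>b\geq1$. The $be$ monomials in \eqref{eq:strings} with $i<e$ do not appear in \eqref{eq:quadrics}. Therefore
\begin{equation}\label{eq:count}
N+1\geq\binom{a+2}2+\binom{b+2}2+2be=\binom a2+\binom b2+2n+2be.
\end{equation}
If $2e>n-2$, then $2e>a$, and the right side is larger than
$$\binom a2+\binom b2+ab+2n=\binom{n-1}2+2n=\binom{n+1}2+1,$$
contrary to our hypothesis. So $2e\leq n-2=a+b-1$, which gives $(a-b)e\leq\binom a2-\binom b2$. Now \eqref{eq:count} shows that $N+1\geq(a+b)e+2n=(n-1)d+2$.
\end{proof}

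\section{The sharp bound in large source dimension}

In this section we split $R$ into a part of rank $d$ and a remainder $T$ that vanishes on a line. The first part accounts for the conjectured rank. We then show that $T$ adds at least as much rank as it can cancel.

\begin{notation}
Let $\ell$ be a line with ideal $I\subset S$, and let $T$ be a biform with $L(T)\subseteq I$. We let $\chi_\ell(T)$ be the dimension of the image of $L(T)$ in $I/I^2$.
\end{notation}

\begin{prop}\label{prop:splitting}
Let $R$ be a biform of degree $d-1$ whose restriction to $\ell\times\bar\ell$ has rank $d$. Then $R=R_0+T$, where $\rk R_0=d$ and $L(T)\subseteq I$, and
$$\rk(\sigma R)\geq(n-1)d+2+\rk(\sigma T)-4\chi_\ell(T).$$
\end{prop}

\begin{proof}
Choose a basis $\phi_1,\ldots,\phi_d,\psi_1,\ldots,\psi_r$ of $L(R)$ in which the $\psi_j$ span $L(R)\cap I$. In the Hermitian matrix of $R$ for this basis, the block belonging to the $\phi_i$ is invertible by hypothesis. We complete the square by adding combinations of the $\psi_j$ to the $\phi_i$, which makes the matrix block diagonal. The two blocks are $R_0$ and $T$. Note that $\Phi:=L(R_0)$ restricts isomorphically onto the forms of degree $d-1$ on $\ell$.

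Write $\chi=\chi_\ell(T)$, $W=L(\sigma T)$, and $P=\dim W$. Let $M=(S_1\otimes\Phi)\oplus W$, and let $\pi:M\to S_d$ be given by multiplication on the first summand and inclusion on the second. We bound the kernel of $\pi$.

Choose coordinates $u_0,u_1,y_2,\ldots,y_n$ with $I=(y_2,\ldots,y_n)$. In degree $d$, the products $u_i\Phi$ span $S/I$ and the products $y_j\Phi$ span $I/I^2$. So the image of $\pi$ maps onto $(S/I^2)_d$, which has dimension $(d+1)+(n-1)d=nd+1$. Next, $W\subseteq S_1\cdot L(T)$ and $y_jL(T)\subseteq I^2$, so the image of $W$ in $S/I^2$ has dimension at most $2\chi$. Hence $\dim(W\cap I^2)\geq P-2\chi$, and the image of $\pi$ has dimension at least $nd+1+P-2\chi$. Since $\dim M=(n+1)d+P$, we get
$$\dim\ker\pi\leq d-1+2\chi.$$

Let $J$ be the direct sum of two matrices: the Kronecker product of the matrix of $\sigma$ with that of $R_0$ on $\Phi$, and the matrix of $\sigma T$ on $W$. Then $J$ is invertible of size $\dim M$, and the matrix of $\sigma R$ is $\pi J\pi^*$. Therefore
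$$\rk(\sigma R)\geq\dim M-2\dim\ker\pi\geq(n-1)d+2+P-4\chi.\qedhere$$
\end{proof}

The rank of $T$ can be much larger than that of $\sigma T$; see Example~\ref{ex:halves}. The first-order part of $T$ along a line is better behaved.

\begin{prop}\label{prop:firstOrder}
Let $t\geq3$ be an integer with $n>16t(t+1)$. Let $T$ be a biform with $L(T)\subseteq I$ and $\rk(\sigma T)<\binom{n-1-15t}{t}$. Then
$$4\chi_\ell(T)\leq\frac{11}{12}\rk(\sigma T).$$
\end{prop}

\begin{proof}
Write $\chi=\chi_\ell(T)$ and use the coordinates of the previous proof. The space $I/I^2$ is the direct sum of the $n-1$ spaces $y_j\,\C[u_0,u_1]$. Put the image of $L(T)$ in echelon form with respect to the monomial basis. Some $16t$ of the summands together contain at least $16t\chi/(n-1)$ of the pivots, so the projection of $L(T)$ to these summands has at least that dimension. This projection factors through restriction to the plane on which the other $y_j$ vanish. With $b=16t+1$, we get
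$$\chi\leq\frac{n-1}{16t}\,h_b(L(T)).$$

Let $k=n-b=n-1-16t$, so $k\geq16t^2$ and $\rk(\sigma T)<\binom{k+t}t$. Corollary~\ref{coro:planes} gives
$$4\chi\leq\frac14\cdot\frac{n-1}{k}\left(1+\frac tk\right)^{16t}\rk(\sigma T).$$
Finally, $(n-1)/k\leq1+1/t\leq4/3$ and $(1+t/k)^{16t}\leq\exp(1)<11/4$.
\end{proof}

We now combine the two propositions.

\begin{theorem}\label{thm:large}
Let $t\geq3$ be an integer with $n>16t(t+1)$, and let $R$ be a full biform of degree $d-1$ with $2nd+2<\binom{n-1-15t}t$. Then $\rk(\sigma R)\geq(n-1)d+2$. If equality holds, then $\rk R=d$.
\end{theorem}

\begin{proof}
Suppose that $\rk(\sigma R)\leq(n-1)d+2$, and write $R=R_0+T$ as in Proposition~\ref{prop:splitting}. Since $\rk(\sigma R_0)\leq(n+1)d$, we have $\rk(\sigma T)\leq2nd+2$. So Proposition~\ref{prop:firstOrder} applies, and
$$\rk(\sigma R)\geq(n-1)d+2+\frac1{12}\rk(\sigma T).$$
Thus $\rk(\sigma R)=(n-1)d+2$ and $T=0$.
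\end{proof}

Theorem~\ref{thm:general} lets us replace the hypothesis on $d$ with one on $N$.

\begin{coro}\label{coro:large}
Let $n\geq2^{12}$ and let $R$ be a full biform of degree $d-1$ with $\rk(\sigma R)\leq N+1$. If $N\leq n^{\sqrt n/8}$, then $N\geq(n-1)d+1$. If equality holds, then $\rk R=d$.
\end{coro}

\begin{proof}
We have $N\leq2^{n-1}$, so Theorem~\ref{thm:general} gives $d\leq2N$, and hence $2nd+2\leq5nN$. Let $t=\lfloor\sqrt n/4\rfloor-1$. Then $t\geq3$ and $16t(t+1)<n$. From $t\leq\sqrt n/4-1$ we get $t(4\sqrt n+15)\leq n-1$. Therefore
$$\binom{n-1-15t}{t}\geq\left(\frac{n-1-15t}{t}\right)^t\geq(4\sqrt n)^{\sqrt n/4-2}=\frac{2^{\sqrt n/2}}{16n}\,n^{\sqrt n/8}.$$
For $n\geq2^{12}$ we have $2^{\sqrt n/2}>80n^2$, so the right side is larger than $5nN$. Now apply Theorem~\ref{thm:large}.
\end{proof}

\section{Applications and examples}\label{sec:apps}

Together with Proposition~\ref{prop:ballFull}, the results of the last three sections give the inequalities in Theorems~\ref{intro:quadratic}, \ref{intro:large}, and \ref{intro:general}. We next treat the case of equality.

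\begin{coro}\label{coro:equality}
Let $n\geq2^{12}$ and $N=(n-1)d+1\leq n^{\sqrt n/8}$. If $F:\B^n\to\B^N$ is a rational proper map of degree $d$, then there are rational functions $\phi_1,\ldots,\phi_d$ with
$$1-\|F(z)\|^2=(1-\|z\|^2)\sum_{i=1}^d|\phi_i(z)|^2.$$
\end{coro}

\begin{proof}
Let $R$ be as in Proposition~\ref{prop:ballFull}. Its matrix has at least $d$ positive eigenvalues by that proposition, and it has rank $d$ by Corollary~\ref{coro:large}. So $R(z,\bar z)$ is a sum of $d$ squared moduli of forms. Now set $z_0=1$ and divide by $|f_0|^2$.
\end{proof}

\begin{example}\label{ex:whitney}
The generalized Whitney map has the $(n-1)d+1$ components $z_1^d$ and $z_1^iz_j$, where $0\leq i<d$ and $2\leq j\leq n$. On the sphere its squared norm is
$$|z_1|^{2d}+(1-|z_1|^2)\sum_{i<d}|z_1|^{2i}=1,$$
so it is proper. We may add zero components. Thus, for $N\geq n$ in the ranges of Theorems~\ref{intro:quadratic} and \ref{intro:large}, the largest degree of a rational proper map $\B^n\to\B^N$ is exactly $\lfloor(N-1)/(n-1)\rfloor$.\exEnd
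\end{example}

\begin{example}
Faran's map $(z_1^3,\sqrt3z_1z_2,z_2^3)$ from $\B^2$ to $\B^3$ has degree three \cite{Far82}. So the hypothesis $n\geq3$ cannot be dropped from Theorem~\ref{thm:quadratic}. This map falls under the case $b=0$ of the proof, where we used $n\geq3$ to apply Lemma~\ref{lem:veronese}.\exEnd
\end{example}

\begin{example}\label{ex:halves}
Let $n+1=2m$, and write $\sigma=x+y$, where $x$ and $y$ each consist of $m$ of the terms of $\sigma$. For odd $e$, let $T=(x^e+y^e)/(x+y)$. Then
$$\rk T=\binom{n+e-1}{e-1}\qquad\text{and}\qquad\rk(\sigma T)=2\binom{m+e-1}{e}.$$
If $e$ is about $2\log_2n$, then $\rk(\sigma T)/\rk T\to0$ as $n\to\infty$, while $\rk(\sigma T)=n^{O(\log n)}$. So a bound like the one in Proposition~\ref{prop:firstOrder} cannot hold for the whole rank of a biform in this range.\exEnd
\end{example}

We now return to sparse multiples. Let $\Sigma=x_0+\cdots+x_n$. Following \cite{LP11}, we call a nonzero homogeneous multiple of $\Sigma$ in $\R[x_0,\ldots,x_n]$ \emph{indecomposable} if it is not the sum of two nonzero multiples of $\Sigma$ with disjoint supports. Lebl and Peters conjectured that, for $n\geq3$, the inequality \eqref{eq:conj} holds for an indecomposable polynomial of degree $d$ that has $N+1$ terms and is not divisible by a variable. They proved a linear bound with a larger constant.

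\begin{lemma}\label{lem:sparseFull}
Let $p=\Sigma\cdot r$ be indecomposable of degree $d$ and not divisible by a variable. Then $R=r(z_0w_0,\ldots,z_nw_n)$ is full.
\end{lemma}

\begin{proof}
Write $r=\sum_{\alpha\in K}c_\alpha x^\alpha$ with all $c_\alpha\neq0$. Call $\alpha$ and $\beta$ adjacent if $x_ix^\alpha=x_jx^\beta$ for some $i$ and $j$. As observed in \cite{LP11}, $K$ is connected, since otherwise its components would decompose $p$.

Let $\ell$ be a line on which $z_0,\ldots,z_n$ restrict to pairwise independent linear forms. Let $K'\subseteq K$ be nonempty and connected, and let $\gamma$ be the greatest common divisor of the $z^\alpha$ with $\alpha\in K'$. We claim that the restrictions of these $z^\alpha$ to $\ell$ span all multiples of $\gamma|_\ell$ of degree $d-1$. This is clear if $|K'|=1$. When we add an adjacent element to $K'$, either $\gamma$ is unchanged or its degree drops by one. In the second case the new monomial is not divisible on $\ell$ by the old $\gamma$, so the dimension of the span grows by one. This proves the claim. For $K'=K$ we have $\gamma=1$, so the $z^\alpha|_\ell$ span a space of dimension $d$.

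Choose real weights $\omega_0,\ldots,\omega_n$ for which the numbers $\omega\cdot\alpha$ with $\alpha\in K$ are distinct. For $\tau>0$, let $\ell_\tau$ be the image of $\ell$ under $z_i\mapsto\tau^{\omega_i}z_i$. By the Cauchy--Binet formula, the determinant of $R$ on $\ell_\tau\times\bar\ell_\tau$ is
$$\sum_{B}|D_B|^2\prod_{\alpha\in B}c_\alpha\tau^{2\omega\cdot\alpha}.$$
Here $B$ runs over the subsets of $K$ whose monomials restrict to a basis on $\ell$, and $D_B\neq0$ is the determinant of that basis. Since the weights of the elements of $K$ are distinct, there is a unique basis of largest total weight. So the determinant is nonzero for large $\tau$.
\end{proof}

\begin{coro}\label{coro:sparse}
Let $p$ be indecomposable of degree $d$, with $N+1$ terms, and not divisible by a variable. Suppose that $n\geq3$ and $N\leq n(n+1)/2$, or that $n\geq2^{12}$ and $N\leq n^{\sqrt n/8}$. Then $d\leq(N-1)/(n-1)$.
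\end{coro}

\begin{proof}
Take $\sigma=\sum z_iw_i$ and $R$ as in Lemma~\ref{lem:sparseFull}. The matrix of $\sigma R$ is diagonal with $N+1$ nonzero entries. Now apply Theorem~\ref{thm:quadratic} or Corollary~\ref{coro:large}.
\end{proof}

\begin{remark}
In characteristic zero, a multiple of $1+x_1+\cdots+x_n$ with minimal support can be scaled to have rational coefficients, and its homogenization is indecomposable. So Corollary~\ref{coro:sparse} bounds the degrees of the primitive circuits of this ideal, in the sense of \cite[Appendix A]{FM26}.
\end{remark}

The restriction to $t$ of order $\sqrt n$ comes from Proposition~\ref{prop:firstOrder}, while Proposition~\ref{prop:splitting} holds without any restriction. This suggests the following question.

\begin{question}
Is there a constant $c>1$ such that \eqref{eq:conj} holds whenever $N\leq c^n$?
\end{question}

\end{document}
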